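\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\nin}{n_{\mathrm{in}}}
\newcommand{\uin}{u_{\mathrm{in}}}
\newcommand{\win}{w_{\mathrm{in}}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}

\begin{document}
\title[Taylor--Couette flow and data of finite mass and energy]
{Blow-up suppression by Taylor--Couette flow outside a disk for all data of finite mass and finite energy}
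\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-dimensional Patlak--Keller--Segel--Navier--Stokes system outside a disk, near a Taylor--Couette flow of amplitude $A$. L.~Wang recently proved that large $A$ prevents blow-up for regular data with weighted decay at infinity. We remove all the regularity and weighted assumptions. For every nonnegative density in $L^1$ and every velocity perturbation in $L^2$, the solution is global when $A$ is large, and its density is $O(1/t)$. As $A\to\infty$, the density converges to the radial solution in $L^p$, $1\leq p<\infty$, uniformly for $t\geq\delta>0$. We also show that, for bounded mass and fixed initial velocity, an amplitude of order $1+\||x|\nin\|_{L^2}^2$ suffices. Below this order the density can become exponentially large. For Wang's class of data, the convergence on finite time intervals has rate $A^{-2/3}$, and this exponent is optimal. The main tool is a scale-critical space-time estimate for the linearized velocity, uniform in $A$, which requires only finite energy.
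\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background and related results}
Let $\Omega=\{x\in\mathbb R^2:r=|x|>1\}$. The Patlak--Keller--Segel--Navier--Stokes system for a cell density $n$, a chemical concentration $c$ and a fluid velocity $v$ in $\Omega$ is
\begin{equation}\label{eq:original}
\begin{cases}
\partial_tn+v\cdot\nabla n=\Delta n-\nabla\cdot(n\nabla c),\qquad -\Delta c+c=n,\\
\partial_tv+v\cdot\nabla v+\nabla P=\Delta v+n\nabla r,\qquad \nabla\cdot v=0.
\end{cases}
\end{equation}
In the planar model without fluid, a mass larger than $8\pi$ can collapse in finite time \cite{BDP}. Kiselev and Xu \cite{KX} and Bedrossian and He \cite{BH} proved that strong prescribed mixing and shear flows prevent this collapse. For the coupled system near Couette flow, see Zeng, Zhang and Zi \cite{ZZZ} and Chen, Cui, Wang and Zhang \cite{CCWZ}. Chen, Wang and Yang \cite{CWY} gave an explicit sufficient amplitude for Couette flow on $\mathbb R^2$, and raised the question of the optimal one.

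\subsection{Taylor--Couette flow}
The field $U_A=A(r+r^{-1})e_\theta$, $A\geq1$, is a steady solution of \eqref{eq:original} with $n=0$. Cui, Wang and Wang \cite{CWW} showed that it suppresses blow-up in a bounded annulus. In $\Omega$ its shear rate $2Ar^{-2}$ vanishes at infinity. For the fluid alone, Li, Zhang and Zhang proved linear enhanced dissipation \cite{LZZ1} and nonlinear stability in weighted spaces \cite{LZZ2} in this geometry.

The closest earlier result is due to L.~Wang \cite{W}, whose setting we adopt. Write $u=v-U_A$, $w=\curl u$ and $b=Ar^{-1}e_\theta$. In the frame rotating with angular velocity $A$, the problem is
\begin{equation}\label{eq:system}
\begin{cases}
\partial_tn+(b+u)\cdot\nabla n=\Delta n-\nabla\cdot(n\nabla c),\qquad-\Delta c+c=n,\\
\partial_tw+(b+u)\cdot\nabla w=\Delta w-\nabla\cdot(ne_\theta),\qquad\nabla\cdot u=0,\\
n=c=w=u\cdot e_r=0\quad\text{on } r=1.
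\end{cases}
\end{equation}
Theorem 1.1 of \cite{W} concerns data, compatible with the constraints in \eqref{eq:system}, such that
\begin{equation}\label{eq:Wdata}
0\leq\nin\in L^1\cap L^\infty\cap H_0^1,\qquad \uin\in H^2,\qquad r^2\nin,\ r^2\win\in L^2.
\end{equation}
It states that the strong solution is global with bounded density when $A$ is large. It also states that the density converges in $L^2$, away from $t=0$, to the radial solution with angularly averaged data. The proof uses compactness, and gives neither a formula for the threshold nor a rate.

To allow velocities of finite energy, let $\cH$ be the closure in $L^2$ of the divergence-free fields in $C_c^\infty(\Omega)$. Let $\mathbb P$ be the orthogonal projection onto $\cH$, and put $\cV=\cH\cap H^1$. Let $S$ be the self-adjoint operator of the form $\int\curl u\,\curl v$ on $\cV$. The velocity equation is
\begin{equation}\label{eq:velocity}
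\partial_tu+Su=\mathbb P\bigl[-w(b+u)^\perp+ne_r\bigr]
=\mathbb P\bigl[-\nabla\cdot(u\otimes u+u\otimes b+b\otimes u)+ne_r\bigr].
\end{equation}
Here $u^\perp=(-u_2,u_1)$. We have used that $\curl b=0$ and that the Coriolis term $2Au^\perp$ is a gradient.

\subsection{Main results}
A \emph{solution} on $[0,\tau]$ is a pair $(n,u)\in C([0,\tau];L^1\times\cH)$ with two properties. First, $t^{1/4}(n,u)$ is continuous in $L^{4/3}\times L^4$ and tends to zero there as $t\to0$. Second, the density equation and \eqref{eq:velocity} hold in Duhamel form with respect to the Dirichlet heat semigroup and $e^{-tS}$. The strong solutions of \cite{W} are solutions in this sense. The following proposition is proved in Appendix~\ref{app:local}.

\begin{proposition}[Local existence and continuation]\label{prop:local}
Let $A\geq1$, $0\leq\nin\in L^1$ and $\uin\in\cH$. There is a unique maximal solution, defined on an interval $[0,T_*)$. For $0<\delta<\tau<T_*$ it has the following properties.
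\begin{enumerate}
\item[(i)] $n\geq0$, $\|n(t)\|_{L^1}$ is nonincreasing, and $t\|n(t)\|_{L^\infty}$ is bounded on $(0,\tau]$.
\item[(ii)] $n\in C([\delta,\tau];L^2)\cap L^2(\delta,\tau;H_0^1)$, where $\delta=0$ is allowed if $\nin\in L^2$. Also $u\in L^2(0,\tau;\cV)$ and $\partial_tu\in L^2(0,\tau;\cV^*)$.
\item[(iii)] If $T_*<\infty$, then $\limsup_{t\to T_*}\|n(t)\|_{L^2}=\infty$.
\end{enumerate}
\end{proposition}

Write $f_0$ for the angular mean of $f$, and $f_{\neq}=f-f_0$. For vector fields these operations act on the polar components. Let $(N,C)$ be the density and concentration of the solution with data $((\nin)_0,0)$. By uniqueness this solution is rotation invariant. Hence its velocity is zero, it solves the radial chemotaxis problem, and it does not depend on $A$.

\begin{theorem}\label{thm:main}
Let $0\leq\nin\in L^1(\Omega)$ and $\uin\in\cH$.
\begin{enumerate}
\item[(i)] \textbf{Global existence and decay.} There are $A_0=A_0(\nin,\uin)$ and $M_0=M_0(\nin)$ such that, for $A\geq A_0$, the solution $(n^A,u^A)$ is global and
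\[
\|n^A(t)\|_{L^\infty}+\|c^A(t)\|_{W^{1,\infty}}\leq M_0\min\{t^{-1},\|\nin\|_{L^\infty}\},\qquad t>0.
\]
The value $\|\nin\|_{L^\infty}=\infty$ is allowed.
\item[(ii)] \textbf{Convergence to the radial solution.} For all $\delta,T>0$ and $1\leq p<\infty$,
\[
\lim_{A\to\infty}\sup_{t\geq\delta}\|n^A(t)-N(t)\|_{L^p}=0,\qquad
\lim_{A\to\infty}\|w^A-\curl e^{-tS}(\uin)_0\|_{L^2(0,T;L^2)}=0.
\]
\end{enumerate}
\end{theorem}

To describe the threshold, define
\[
\ell_A(x)=(1+Ar^{-2})^{-1/2},\qquad \mu=A^{1/3}r^{-1}|\partial_\theta|^{1/3},
\]
and the seminorm
\[
[u]_A=\sup\Bigl\{\int_\Omega u\cdot\nabla^\perp\phi\,dx:\ \phi=\phi_{\neq}\in H_0^1,\ \|\nabla\phi\|_{L^2}^2+\|\mu\phi\|_{L^2}^2\leq1\Bigr\}.
\]
The definition gives
\begin{equation}\label{eq:seminorm}
[u]_A\leq\|u_{\neq}\|_{L^2},\qquad [u]_A\leq A^{-1/3}\|r(\curl u)_{\neq}\|_{L^2}.
\end{equation}
By density, $[u]_A\to0$ as $A\to\infty$ for every fixed $u\in\cH$. Below, $A_*\geq25$ is an absolute constant, fixed in Lemma~\ref{lem:adjoint}.

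\begin{theorem}\label{thm:threshold}\leavevmode
\begin{enumerate}
\item[(i)] \textbf{A sufficient amplitude.} For $M,E\geq1$ there is $\varepsilon=\varepsilon(M,E)>0$ with the following property. If $\nin\geq0$, $\|\nin\|_{L^1}\leq M$, $\|(\uin)_0\|_{L^2}\leq E$ and
\begin{equation}\label{eq:criterion}
A^{-1}+\|\ell_A\nin\|_{L^2}+[\uin]_A\leq\varepsilon,
\end{equation}
then the solution is global and $\|n(t)\|_{L^\infty}\leq K_M\min\{t^{-1},\|\nin\|_{L^\infty}\}$, where $K_M$ depends only on $M$. In particular, this holds if
\begin{equation}\label{eq:explicit}
A\geq K(M,E)\bigl(1+\|r\nin\|_{L^2}^2+\|r(\win)_{\neq}\|_{L^2}^3\bigr).
\end{equation}
\item[(ii)] \textbf{Growth below this amplitude.} For $M>8\pi$ there is $\kappa\in(0,1)$ with the following property. Let $A\geq A_*$, $|x_0|\geq2$ and $0<\lambda\leq\ell_A(x_0)$. If $\uin=0$, and $\nin\geq0$ has mass $M$ and is supported in $B(x_0,\kappa\lambda)$, then
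\[
\sup_{0<t<\min\{T_*,\lambda^2\}}\|n(t)\|_{L^\infty}>e^{1/\lambda}.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:rate}\leavevmode
\begin{enumerate}
\item[(i)] \textbf{Rate of convergence.} For data as in \eqref{eq:Wdata} and $0<\delta<T$, there is $K$ such that
\[
\sup_{\delta\leq t\leq T}\|n^A(t)-N(t)\|_{L^2}\leq KA^{-2/3},\qquad A\geq A_0.
\]
\item[(ii)] \textbf{Optimality of the exponent.} For every $\sigma\in(0,1)$ there are data as in \eqref{eq:Wdata} such that, for every $T>0$,
\[
\liminf_{A\to\infty}A^{(2+\sigma)/3}\inf_{0\leq t\leq T}\|n^A(t)-N(t)\|_{L^2}>0.
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:strong}
For data as in \eqref{eq:Wdata}, the local strong solution continues as long as $\|n\|_{L^2}$ stays bounded \cite[Propositions 1.1 and A.1]{W}. The solution in Theorem~\ref{thm:main} is then strong for all time, so our theorem contains \cite[Theorem 1.1]{W}. The remaining hypotheses, finite mass and finite energy, are the scale-critical ones for the two equations.
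\end{remark}

\begin{remark}
In Theorem~\ref{thm:threshold}(ii), take a smooth bump of height comparable to $\lambda^{-2}$, with $\lambda$ small. Then $\|r\nin\|_{L^2}^2$ is comparable to $|x_0|^2\lambda^{-2}$. The density stays below $K_M\lambda^{-2}$ if $A\geq K_M\|r\nin\|_{L^2}^2$. It exceeds $e^{1/\lambda}$ if $A_*\leq A\leq K_M^{-1}\|r\nin\|_{L^2}^2$. Thus the weight $r$ and the exponent $2$ in the density term of \eqref{eq:explicit} are optimal for the conclusion of part (i). We do not prove that the solutions in part (ii) blow up. We also do not claim that the dependence on $M$ and $E$, or the exponent $3$, is optimal.
\end{remark}

\noindent\textbf{Notation.}
\begin{itemize}
\item We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $L^qL^p=L^q(I;L^p(\Omega))$ on a time interval $I$. The $k$th angular Fourier coefficient of $f$ is $\widehat f_k$. We put $\cL=\partial_t+Ar^{-2}\partial_\theta-\Delta$ and $\ell=\ell_A$.
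\item On $I$ we use the norms
\begin{gather*}
\|f\|_{\cX}=\|f\|_{L^\infty L^2}+\|\nabla f\|_{L^2L^2},\qquad \|f\|_{\cZ}=\|f\|_{\cX}+\|\mu f\|_{L^2L^2},\\
\|u\|_{\cS}=\inf_{u=u'+u''}\bigl(\|u'\|_{\cX}+\|u''\|_{L^2L^\infty}\bigr),\qquad
\|F\|_*=\sup_{v=v_{\neq},\,\|v\|_{\cX}\leq1}\iint F\cdot v.
\end{gather*}
Note that $\|F\|_*\leq\|F_{\neq}\|_{L^1L^2}$. For a velocity $u$, set
\[
\cW(I)=\sup_{t\in I}[u(t)]_A+\|w_{\neq}\|_{L^2L^2}+\|u_{\neq}\|_{\cS}.
\]
\item Constants $K$ may change from line to line and never depend on $A$. A constant $K_M$ depends only on $M$.
\end{itemize}

\section{Main ideas and proof of global existence}
\subsection{Proof strategy and key estimates}
As in \cite{W}, we control the solution on a long finite interval, until the loss of mass through the boundary has made the density small in $L^2$. The estimates on this interval must now be scale critical.

\smallskip
\noindent\textbf{$\bullet$ Velocities of finite energy.}
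The energy identity for $u$ contains a production term of size $A$, so it gives no uniform bound. We show instead that the dissipation $\|w\|_{L^2L^2}$ and the Serrin-type norm $\|u\|_{\cS}$ are bounded uniformly in $A$. Combining a uniform critical estimate with a density argument is familiar from rapidly rotating fluids \cite{CDGG}.

\begin{proposition}\label{prop:fluid}
For $E,T\geq1$ there are $\eta_0\in(0,1)$ and $K$ with the following property. Let $A\geq\max\{A_*,T\}$, and let $(n,u)$ be a solution on $I=[0,\tau]$, $\tau\leq T$, with $\|(\uin)_0\|_2\leq E$. If $\eta:=[\uin]_A+\|ne_r\|_*\leq\eta_0$, then
\[
\cW(I)\leq K\eta,\qquad \|u_0-e^{-tS}(\uin)_0\|_{\cX}\leq K\eta^2,\qquad\|u\|_{\cS}\leq K.
\]
\end{proposition}

\noindent\textbf{$\bullet$ The density at the local shear scale.}
The length $\ell_A(x)$ is the diffusion length over one shear time, capped at one. Enhanced dissipation controls the cubic term in the energy estimate for $\ell_An$ with no loss in $A$.

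\begin{proposition}\label{prop:density}
For $M,E,T\geq1$ there are $\varepsilon_1>0$ and $K$ with the following property. Let $A\geq\max\{A_*,T\}$, $\|\nin\|_1\leq M$, $\|(\uin)_0\|_2\leq E$ and $\|\ell\nin\|_2+[\uin]_A\leq\varepsilon_1$. Then $T_*>T$, $\|u\|_{\cS(0,T)}\leq K$, and
\begin{gather}
t^2\|n(t)\|_2^2+\int_0^ts^2\|\nabla n\|_2^2\,ds\leq K_M(t+t^3),\qquad 0<t\leq T,\label{eq:smoothing}\\
\|n_{\neq}\|_{L^1(0,T;L^2)}^4+\int_0^Tt^2\|n_{\neq}\|_2^4\,dt\leq K\|\ell\nin\|_2.\label{eq:nonzero}
\end{gather}
\end{proposition}

It matters that the constant in \eqref{eq:smoothing} does not depend on $T$.

\smallskip
\noindent\textbf{$\bullet$ Bounds that do not involve the flow.}
The first and last stages of the evolution use only incompressibility.

\begin{lemma}\label{lem:free}
Let $\|\nin\|_1\leq M$. The following statements hold for every $A$ and $\uin$.
\begin{enumerate}
\item[(i)] There are $t_*\in(0,1]$ and $B\geq1$, depending only on $\nin$, such that $T_*>t_*$ and $\|n(t)\|_2^2\leq B/t$ on $(0,t_*]$.
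\item[(ii)] If $\|n(t)\|_2^2\leq B/t$ on $(0,\tau]$ with $B\geq1$, then $\|n(t)\|_\infty\leq KB\min\{t^{-1},\|\nin\|_\infty\}$ there, with an absolute constant $K$.
\item[(iii)] There is an absolute constant $\rho_*>0$ such that $\|n(t_1)\|_2\leq\rho_*$ implies $T_*=\infty$ and $\|n(t)\|_2^2\leq\min\{\rho_*^2,KM^2/(t-t_1)\}$ for $t>t_1$.
\end{enumerate}
\end{lemma}

\noindent\textbf{$\bullet$ Quantitative loss of mass.}
Let $\phi(t,x)$ be smooth, bounded with bounded derivatives, and zero on $r=1$. Test the density equation with $\phi$ times a radial cutoff, and remove the cutoff. This gives
\begin{equation}\label{eq:weak}
\frac d{dt}\int n\phi=\int n\bigl(\partial_t\phi+\Delta\phi+(b+u+\nabla c)\cdot\nabla\phi\bigr).
\end{equation}
Since $(u_r)_0=0$, for $\phi=\phi(r)$ this becomes
\begin{equation}\label{eq:radialweak}
\frac d{dt}\int n\phi=\int n_0(\Delta\phi+\phi'\partial_rc_0)+\int\cR\phi',\qquad
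\cR=\bigl(n_{\neq}(u_r+\partial_rc_{\neq})\bigr)_0.
\end{equation}
The choice $\phi=1-r^{-a}$ replaces the compactness argument for radial decay in \cite{W}. It gives a waiting time that depends only on the mass.

Propositions~\ref{prop:fluid} and \ref{prop:density} and Lemma~\ref{lem:free} are proved in Sections~\ref{sec:velocity} and \ref{sec:density}. The next two proofs also use the elementary inequalities of Section~\ref{sec:basic}.

\subsection{Proof of Theorem~\ref{thm:threshold}(i)}
We choose first $T=T(M)\geq2$ and then $\varepsilon\leq\min\{\varepsilon_1,T^{-1},A_*^{-1}\}$, so that Proposition~\ref{prop:density} applies. In this proof $K=K(M,E,T)$.

Take $a=M+1$ and $\phi=1-r^{-a}$ in \eqref{eq:radialweak}. By \eqref{eq:radialc}, $|\partial_rc_0|\leq M/r$, so $\Delta\phi+\phi'\partial_rc_0\leq-ar^{-a-2}$. Since $r^{-2}\in L^2\cap L^\infty$, estimate \eqref{eq:nonzero} and the bound on $\|u\|_{\cS}$ give
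\[
\int_{T/2}^T\!\int nr^{-a-2}\leq\frac Ma+\int_{T/2}^T\!\int|\cR|r^{-2}\leq1+K\varepsilon^{1/4}\leq2.
\]
By \eqref{eq:smoothing}, $\int_{T/2}^T\|\nabla n\|_2^2\leq K_MT$. Chebyshev's inequality yields $t_1\in[T/2,T]$ such that
\[
\int n(t_1)r^{-a-2}\leq\frac{16}T,\qquad\|\nabla n(t_1)\|_2\leq K_M,\qquad\|n_{\neq}(t_1)\|_2\leq K\varepsilon^{1/4}.
\]
By \eqref{eq:GN} and \eqref{eq:trace}, $r^{1/2}n_0(t_1)\leq K_M$. H\"older's inequality for the measure $n(t_1)\,dx$ now gives
\[
\|n_0(t_1)\|_2^2\leq K_M\int n(t_1)r^{-1/2}\leq K_MT^{-1/(2a+4)}.
\]
Fix $T$ so that the right side is at most $\rho_*^2/4$, and then $\varepsilon$ so that $K\varepsilon^{1/4}\leq\rho_*/2$. Lemma~\ref{lem:free}(iii) and \eqref{eq:smoothing} show that $T_*=\infty$ and $\|n(t)\|_2^2\leq K_M/t$ for all $t>0$. Lemma~\ref{lem:free}(ii) gives the $L^\infty$ bound. Finally, \eqref{eq:explicit} implies \eqref{eq:criterion}, by \eqref{eq:seminorm} and $\ell\leq A^{-1/2}r$. \qed

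\subsection{Proof of Theorem~\ref{thm:main}(i)}
Put $M=1+\|\nin\|_1$ and $E=1+\|\uin\|_2$. We first record a tail estimate. Suppose that $t\|n(t)\|_\infty\leq K$ and $\|u\|_{\cS}\leq K$ on a fixed interval $[0,\tau]$. Then $\|n\|_{4/3}\leq Kt^{-1/4}$, so $\iint n(1+|u|+|\nabla c|)\leq K$ by \eqref{eq:GN} and \eqref{eq:elliptic}. A radial cutoff in \eqref{eq:weak} gives
\begin{equation}\label{eq:tail}
\sup_{t\leq\tau}\int_{r>2R}n(t)\leq\int_{r>R}\nin+\frac KR,\qquad R\geq1.
\end{equation}

By Lemma~\ref{lem:free}(i) and (ii), $\|n(t)\|_\infty\leq K/t$ on $(0,t_*]$. Moreover $\|n\|_{L^1(0,t_0;L^2)}\leq K\sqrt{t_0}$ for $t_0\leq t_*$. For small $t_0$ and large $A$, Proposition~\ref{prop:fluid} therefore applies on $[0,t_0]$ with $T=1$, and so does \eqref{eq:tail}. We also have
\[
\|\ell n(t_0)\|_2^2\leq\frac K{t_0}\Bigl(\frac{4R^2M}A+\int_{r>2R}n(t_0)\Bigr).
\]
Let $A\to\infty$ and then $R\to\infty$. For every sufficiently small $t_0>0$ we obtain
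\begin{equation}\label{eq:restart}
\lim_{A\to\infty}\|\ell n(t_0)\|_2=0,\qquad
\limsup_{A\to\infty}\,[u(t_0)]_A\leq K\sqrt{t_0},\qquad
\limsup_{A\to\infty}\|u_0(t_0)\|_2<E,
\end{equation}
with $K$ independent of $t_0$. Fix such a $t_0\leq t_*/2$ with $K\sqrt{t_0}<\varepsilon(M,E)$. For large $A$, Theorem~\ref{thm:threshold}(i) applies from time $t_0$. The solution is thus global, and $\|n(t)\|_\infty\leq2K_M/t$ for $t\geq t_*$. Hence $t\|n(t)\|_2^2$ is bounded on $(0,\infty)$ in terms of $\nin$ alone. Lemma~\ref{lem:free}(ii) and \eqref{eq:elliptic} finish the proof. \qed

\section{Elliptic, interpolation and linear estimates}
\subsection{Elliptic and interpolation estimates}\label{sec:basic}
From each point of $\Omega$, a horizontal and a vertical half-line reach infinity inside $\Omega$. The usual proof of $\|h\|_2\leq K\|\nabla h\|_1$ therefore needs no boundary condition. Consequently, for $h\in H^1$,
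\begin{equation}\label{eq:GN}
\|h\|_4^2\leq K\|h\|_2\|\nabla h\|_2,\qquad\|h\|_2^2\leq K\|h\|_1\|\nabla h\|_2,\qquad\|h\|_3^3\leq K\|h\|_1\|\nabla h\|_2^2.
\end{equation}
In particular $\|h\|_{L^4L^4}\leq K\|h\|_{\cX}$, and
\begin{equation}\label{eq:product}
\|hu\|_{L^2L^2}\leq K\|h\|_{\cX}\|u\|_{\cS}.
\end{equation}
Radial integration from infinity gives
\begin{equation}\label{eq:trace}
\sup_{r\geq1}\ r\int_0^{2\pi}|h|^2d\theta\leq2\|h\|_2\|\nabla h\|_2.
\end{equation}
For $u\in\cV$, integration by parts gives $\|\nabla u\|_2^2=\|\curl u\|_2^2+\int_{r=1}|u|^2$. The last term is at most $2\|u/r\|_2\|\nabla u\|_2$, so
\begin{equation}\label{eq:divcurl}
\|\nabla u\|_2\leq\|\curl u\|_2+2\|u/r\|_2.
\end{equation}

The Dirichlet heat kernel $\Gamma_t$ of $\Omega$ lies between zero and the free heat kernel. We use the classical bound \cite[Chapter IV, \S16]{LSU}
\[
|\nabla_x\Gamma_t(x,y)|\leq Kt^{-3/2}e^{-|x-y|^2/(Kt)},\qquad0<t\leq1.
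\]
With the semigroup property it gives
\begin{equation}\label{eq:heat}
\|e^{t\Delta}\nabla\cdot F\|_q\leq K(T)\,t^{-\frac12-\frac1p+\frac1q}\|F\|_p,\qquad1\leq p\leq q\leq\infty,\quad t\leq T.
\end{equation}
It also shows that the Green function $G=\int_0^\infty e^{-t}\Gamma_t\,dt$ of $1-\Delta$ satisfies
\begin{equation}\label{eq:green}
|\nabla_xG(x,y)|\leq K|x-y|^{-1}e^{-|x-y|/K}.
\end{equation}
Let $c=(1-\Delta)^{-1}n$, with $n$ of any sign. Then $\|c\|_p\leq\|n\|_p$. The Hardy--Littlewood--Sobolev and Young inequalities give
\begin{equation}\label{eq:elliptic}
\|\nabla c\|_4\leq K\min\{\|n\|_{4/3},\|n\|_2\},\qquad\|\nabla c\|_p\leq K\|n\|_p,\quad1\leq p\leq\infty.
\end{equation}
Since $r\partial_rc_0=\int_r^\infty(n_0-c_0)\rho\,d\rho$, we also have
\begin{equation}\label{eq:radialc}
|\partial_rc_0|\leq\|n_0\|_1/r.
\end{equation}

\begin{lemma}\label{lem:cubic}
If $n\geq0$ and $\|n\|_1\leq M$, then
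\begin{equation}\label{eq:flux}
\|\ell n\nabla c\|_2^2\leq KM\int\ell^2n^3,\qquad\|n\nabla c\|_2\leq KM\|\nabla n\|_2.
\end{equation}
On a time interval of length at most $T$,
\begin{equation}\label{eq:cubic}
\iint\ell^{-1}|h_{\neq}|^3\leq K(1+T^{1/2})\|h\|_{\cZ}^3.
\end{equation}
\end{lemma}

\begin{proof}
Since $\ell$ increases and $\ell/r$ decreases with $r$, we have $\ell(x)\leq(1+|x-y|)\ell(y)$. By \eqref{eq:green} and the Hardy--Littlewood--Sobolev and H\"older inequalities,
\[
\|\ell^{1/3}\nabla c\|_6\leq K\|\ell^{1/3}n\|_{3/2}\leq KM^{1/2}\|\ell^{2/3}n\|_3^{1/2}.
\]
Multiplication by $\|\ell^{2/3}n\|_3$ gives the first bound in \eqref{eq:flux}. The same argument with weight $1$, followed by \eqref{eq:GN}, gives the second.

For \eqref{eq:cubic}, assume $h=h_{\neq}$ and use $\ell^{-1}\leq1+A^{1/2}/r$. By \eqref{eq:GN}, $\int|h|^3\leq K\|h\|_2^2\|\nabla h\|_2$. On each circle, the embedding $H^{1/6}\subset L^3$ and interpolation give
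\[
\|h\|_{L^3_\theta}^3\leq K\bigl\||\partial_\theta|^{1/3}h\bigr\|_{L^2_\theta}^{3/2}\|h\|_{L^2_\theta}^{3/2}.
\]
H\"older's inequality in $r$ and \eqref{eq:trace} yield
\[
A^{1/2}\int\frac{|h|^3}r\,dx\leq K\|\mu h\|_2^{3/2}\Bigl(\int_1^\infty\bigl(r\|h\|_{L^2_\theta}^2\bigr)^3dr\Bigr)^{1/4}
\leq K\|\mu h\|_2^{3/2}\|\nabla h\|_2^{1/2}\|h\|_2.
\]
It remains to integrate both bounds in time.
\end{proof}

\subsection{Linear estimates for scalar equations}
The next lemma is essentially the space-time estimate of Li, Zhang and Zhang \cite{LZZ1}. We give a short version of their multiplier argument, because its notation is needed later. An \emph{energy solution} is one in $C(I;L^2)\cap L^2(I;H_0^1)$. By reflection in $t$ and $\theta$, estimates for $\cL$ also apply to the backward adjoint equation.

\begin{lemma}\label{lem:ED}
Let $A\geq8$. An energy solution of $\cL f=\nabla\cdot Q+\mu g+h$ on $[0,\tau]$ satisfies, with an absolute constant,
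\[
\|f\|_{\cZ}\leq K\bigl(\|f(0)\|_2+\|Q\|_{L^2L^2}+\|g\|_{L^2L^2}+\|h\|_{L^1L^2}\bigr).
\]
\end{lemma}

\begin{proof}
First let $f(0)=0$ and $h=0$. The zero mode is covered by the energy identity. For the other modes, extend the forcing by zero, multiply by $e^{-\gamma t}$ with $\gamma>0$, and take the Fourier transform in $(t,\theta)$. At the frequency $(\xi,k)$, $k\neq0$, put
\[
\nu=(A|k|)^{1/3}\geq2,\qquad s=\log r,\qquad y=\nu^{-2}(\xi r^2+kA).
\]
Then $\mu=\nu/r$, the function $y$ is monotone in $s$, and
\begin{equation}\label{eq:y}
\partial_sy=2(y-\nu\sgn k),\qquad\nu\leq|\partial_sy|\leq3\nu\quad\text{where }|y|\leq\nu/2.
\end{equation}
The transformed mode $\varphi$ solves $(\gamma+i\mu^2y-\Delta)\varphi=F$. Here $|\langle F,\psi\rangle|\leq J(\|\nabla\psi\|_2+\|\mu\psi\|_2)$ for $\psi\in H_0^1$, where $J$ is the sum of the $L^2$ norms of the transforms of $Q$ and $g$. Let $D=\|\nabla\varphi\|_2+\|\mu\varphi\|_2$.

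Testing with $\varphi$ and taking real parts gives $\|\nabla\varphi\|_2^2\leq JD$. Let $\chi=\max\{-1,\min\{y,1\}\}$, so that $|\nabla\chi|\leq3\mu$. Testing with $\chi\varphi$ and taking imaginary parts gives
\[
\int_{|y|\geq1}\mu^2|\varphi|^2dx\leq KJD+3\|\mu\varphi\|_2\|\nabla\varphi\|_2.
\]
We have $\mu^2dx=\nu^2ds\,d\theta$. By \eqref{eq:y}, $\{|y|<1\}$ is an $s$-interval of length at most $2/\nu$. Comparing $\varphi(s)$ with $\varphi(s+2/\nu)$ on this interval, we get
\[
D^2\leq K\|\nabla\varphi\|_2^2+K\int_{|y|\geq1}\mu^2|\varphi|^2dx\leq KJD+KD(JD)^{1/2}.
\]
Thus $D\leq KJ$. Plancherel's theorem and $\gamma\to0$ bound $\nabla f$ and $\mu f$ in $L^2L^2$. The energy identity then bounds $f$ in $L^\infty L^2$.

Now let $\cL f=0$. The energy identity controls $\|f\|_{\cX}$. If $\psi$ solves the adjoint equation with source $\mu g$ and $\psi(\tau)=0$, the first case gives
\[
\Bigl|\iint g\,\mu f\Bigr|=|\langle f(0),\psi(0)\rangle|\leq K\|f(0)\|_2\|g\|_{L^2L^2}.
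\]
This controls $\mu f$. The source $h$ is handled by Duhamel's formula.
\end{proof}

\begin{lemma}\label{lem:weighted}
Let $A\geq8$ and $\tau\leq T$. Let $u$ be divergence free with $\|u\|_{\cS}\leq B$, and let $\omega>0$ be radial and locally Lipschitz with $|\nabla\omega|\leq2\omega$. An energy solution of $\cL g+u\cdot\nabla g=\nabla\cdot Q+h$ on $[0,\tau]$ satisfies
\[
\|\omega g\|_{\cZ}\leq K(B,T)\bigl(\|\omega g(0)\|_2+\|\omega Q\|_{L^2L^2}+\|\omega h\|_{L^1L^2}\bigr).
\]
\end{lemma}

\begin{proof}
By truncation we may assume that $\omega$ is bounded. With $f=\omega g$ and $q=\nabla\omega/\omega$,
\[
\cL f+\nabla\cdot(fu)=\nabla\cdot(\omega Q-fq)+q\cdot(fu+fq-\nabla f-\omega Q)+\omega h.
\]
Test with $f$. The transport terms on the left vanish. For $u=u'+u''$, \eqref{eq:GN} gives
\[
2\int|u|f^2\leq\tfrac14\|\nabla f\|_2^2+K\bigl(\|u'\|_4^{4/3}+\|u''\|_\infty\bigr)\|f\|_2^2.
\]
Gronwall's inequality gives the stated bound for $\|f\|_{\cX}$. By \eqref{eq:product}, $fu$ is then controlled in $L^2L^2$, and Lemma~\ref{lem:ED} applies.
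\end{proof}

\section{Velocity estimates in the exterior of the unit disk}\label{sec:velocity}
\subsection{Estimates for the adjoint equation}
The vorticity of a finite-energy velocity has one derivative less than $L^2$, so we argue by duality. Part (i) below is an analogue of Bouchut's maximal regularity for kinetic equations \cite{Bouchut}. Part (ii) follows the idea of velocity averaging \cite{GLPS}. For a function of a single angular mode $k\neq0$, write
\[
P(\phi)=\|\Delta\phi\|_{L^2L^2}+\|\mu\nabla\phi\|_{L^2L^2}+\|\mu^2\phi\|_{L^2L^2},\qquad
P_1(\phi)=P(\phi)+\sup_t\bigl(\|\nabla\phi\|_2+\|\mu\phi\|_2\bigr).
\]
Here $\mu$ is multiplication by $\nu/r$, with $\nu=(A|k|)^{1/3}$.

\begin{lemma}\label{lem:adjoint}
There are absolute constants $A_*\geq25$ and $K$ such that the following holds for $A\geq A_*$. Let $\phi$ be an energy solution of $\cL\phi=g\in L^2L^2$ of mode $k\neq0$, with $\phi(0)\in H_0^1$.
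\begin{enumerate}
\item[(i)] $P_1(\phi)\leq K(\|\nabla\phi(0)\|_2+\|\mu\phi(0)\|_2+\|g\|_{L^2L^2})$.
\item[(ii)] Suppose that $k^2\leq A$, $1\leq\Lambda\leq\nu$, $\phi(0)=0$, $g|_{r=1}=0$, and $\|(r\partial_r)^jg\|_{L^2L^2}\leq\Lambda^j$ for $j=0,1,2$. Then $P_1(\phi)\leq K(\Lambda/\nu)^{1/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $b$ is bounded, $\phi\in L^2H^2\cap H^1L^2$.

(i) The function $f=\mu\phi$ satisfies $\cL f=\mu(g+2\nu^{-1}\partial_rf+\nu^{-2}\mu f)$. Apply Lemma~\ref{lem:ED}. If $A_*$ is large, the last two terms are absorbed. This bounds $\mu^2\phi$ and $\mu\nabla\phi$ in $L^2L^2$.

Next, test the equation with $-\Delta\phi+\mu^2\phi$. Since $|\partial_r(kAr^{-2})|=2\mu^3$,
\begin{multline}\label{eq:H1}
\frac12\frac d{dt}\bigl(\|\nabla\phi\|_2^2+\|\mu\phi\|_2^2\bigr)+\|\Delta\phi\|_2^2\\
\leq\|g\|_2\|\Delta\phi\|_2+\bigl(\|g\|_2+\|\Delta\phi\|_2+2\|\mu\nabla\phi\|_2\bigr)\|\mu^2\phi\|_2.
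\end{multline}
Integration and Young's inequality prove (i).

(ii) Extend $g$ by zero in time. For each $r$, solve
\[
\partial_t\phi_1+(ikAr^{-2}+\mu^2)\phi_1=g,\qquad\phi_1(0)=0.
\]
Then $\phi_1$ vanishes at $r=1$. Denote the Fourier transform in time by a tilde. We have $\mu^2\widetilde\phi_1=m\widetilde g$ with $m=(1+iy)^{-1}$, and \eqref{eq:y} gives $|\partial_s^jm|\leq K\nu^j|m|$ for $j\leq2$. Since $\Delta=r^{-2}(\partial_s^2-k^2)$ and $|k|\leq\nu$,
\[
|\Delta\widetilde\phi_1|+|\mu\nabla\widetilde\phi_1|+|\mu^2\widetilde\phi_1|
\leq K\bigl(|m\widetilde g|+\nu^{-1}|\partial_s\widetilde g|+\nu^{-2}|\partial_s^2\widetilde g|\bigr).
\]
Where $|y|\geq\nu/2$ we have $|m|\leq2/\nu$. On the remaining set, $\int|m|^2ds\leq\pi/\nu$ by \eqref{eq:y}. The one-dimensional Sobolev inequality for $r\widetilde g$ in the variable $s$ gives
\[
\|m\widetilde g\|_2^2\leq K\nu^{-1}\|\widetilde g\|_2\bigl(\|\widetilde g\|_2+\|\partial_s\widetilde g\|_2\bigr).
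\]
By Plancherel's theorem, $P(\phi_1)\leq K(\Lambda/\nu)^{1/2}$. Since $\cL(\phi-\phi_1)=\mu^2\phi_1+\Delta\phi_1$, part (i) gives the same bound for $P(\phi)$. Finally, \eqref{eq:H1} yields $P_1(\phi)^2\leq KP(\phi)(P(\phi)+1)$.
\end{proof}

\subsection{A uniform Serrin-type estimate}
\begin{proposition}\label{prop:serrin}
Let $A\geq A_*$ and $I=[0,\tau]$ with $\tau\leq A$. Let $u\in L^2(I;\cV)\cap H^1(I;\cV^*)$ solve
\[
\partial_tu+Su+\mathbb P(wb^\perp)=\mathbb PF,\qquad w=\curl u,
\]
where $F\in L^{4/3}L^{4/3}$. Then $\cW(I)\leq K([u(0)]_A+\|F\|_*)$, with an absolute constant $K$.
\end{proposition}

\begin{proof}
Put $\cN=[u(0)]_A+\|F\|_*$.

\noindent\textbf{Step 1. Duality.}
Let $\phi=\sum\phi^{(k)}$ be a finite sum of nonzero modes that solves the Dirichlet problem for $-\partial_t\phi-b\cdot\nabla\phi-\Delta\phi=g$ on $[0,t]$, with $\phi(t)\in H_0^1$. For $v\in\cV$ we have $\langle v,\nabla^\perp\phi\rangle=-\langle\curl v,\phi\rangle$. Hence $\nabla^\perp\phi\in L^2\cV\cap H^1\cV^*$ is an admissible test field, and
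\[
\langle u(t),\nabla^\perp\phi(t)\rangle-\int_0^t\langle w,g\rangle
=\langle u(0),\nabla^\perp\phi(0)\rangle+\int_0^t\langle F,\nabla^\perp\phi\rangle.
\]
By \eqref{eq:divcurl} and $\nu\geq1$, $\|\nabla^\perp\phi\|_{\cX}^2\leq K\sum P_1(\phi^{(k)})^2$. Therefore
\begin{equation}\label{eq:duality}
\Bigl|\langle u(t),\nabla^\perp\phi(t)\rangle-\int_0^t\langle w,g\rangle\Bigr|\leq K\cN\Bigl(\sum_kP_1(\phi^{(k)})^2\Bigr)^{1/2}.
\end{equation}
Take first $g=0$ and then $\phi(t)=0$. Lemma~\ref{lem:adjoint}(i) gives
\begin{equation}\label{eq:step1}
\sup_I\,[u]_A+\|w_{\neq}\|_{L^2L^2}\leq K\cN.
\end{equation}

\noindent\textbf{Step 2. The modes $k^2>A$.}
Let $u'$ be the sum of these modes. On them $\|\mu\phi\|_2\leq\|\nabla\phi\|_2$, so $\|u'\|_2\leq\sqrt2\,[u]_A$. The Cartesian components of $u'$ have angular frequencies of size at least $\sqrt A-1\geq4$. Thus $\|u'/r\|_2\leq\frac14\|\nabla u'\|_2$. Now \eqref{eq:divcurl} and \eqref{eq:step1} give $\|u'\|_{\cX}\leq K\cN$.

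\noindent\textbf{Step 3. Radial averages of the modes $0<k^2\leq A$.}
Put
\[
\gamma_k=(k^2/A)^{1/18},\qquad\Lambda_k=|k|\gamma_k^{-2},\qquad z_k(t,s)=e^s\widehat w_k(t,e^s),\quad s>0.
\]
Then $1\leq\Lambda_k\leq\nu$ and $(\Lambda_k/\nu)^{1/4}=\gamma_k$. Also $\|z_k\|_{L^2(ds)}=\|\widehat w_k\|_{L^2(rdr)}$. Fix $0\leq\varphi\in C_c^\infty(0,1)$ with integral one, and define on $L^2(0,\infty)$
\[
J_kz(s)=\int_0^1\varphi(\sigma)z(s+\sigma/\Lambda_k)\,d\sigma.
\]
The function $J_k^*h$ is a one-sided mollification of the zero extension of $h$. It vanishes at $s=0$, and $\|\partial_s^jJ_k^*h\|_{L^2}\leq K\Lambda_k^j\|h\|_{L^2}$ for $j\leq2$. In \eqref{eq:duality} take $t=\tau$, $\phi(\tau)=0$ and
\[
g=\sum_{0<k^2\leq A}\gamma_k^{-1}r^{-1}(J_k^*h_k)(t,\log r)\,e^{ik\theta},\qquad h_k\in L^2_{t,s}.
\]
Lemma~\ref{lem:adjoint}(ii) gives $P_1(\phi^{(k)})\leq K\|h_k\|_{L^2_{t,s}}$. By duality and \eqref{eq:step1},
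\begin{equation}\label{eq:ak}
\sum_{0<k^2\leq A}a_k^2\leq K\cN^2,\qquad a_k:=\gamma_k^{-1}\|J_kz_k\|_{L^2_{t,s}}+\|z_k\|_{L^2_{t,s}}.
\end{equation}

\noindent\textbf{Step 4. Pointwise bounds for these modes.}
Let $p_\pm=\widehat{(u_\theta)}_k\pm i(\sgn k)\widehat{(u_r)}_k$. The divergence, curl and boundary conditions read
\[
\partial_r\bigl(r^{1\mp|k|}p_\pm\bigr)=r^{1\mp|k|}\widehat w_k,\qquad p_+(1)=p_-(1).
\]
Hence, for $r'>r$,
\begin{align*}
p_+(r)&=(r/r')^{|k|-1}p_+(r')-\int_r^{r'}(r/\rho)^{|k|-1}\widehat w_k\,d\rho,\\
p_-(r)&=r^{-|k|-1}p_+(1)+\int_1^r(\rho/r)^{|k|+1}\widehat w_k\,d\rho.
\end{align*}
Each integral has the form $\int\beta z_k\,ds$, where $0\leq\beta\leq1$ and the zero extension of $\beta$ has total variation at most $2$. Thus $\|\beta-J_k^*\beta\|_{L^2}^2\leq\|\beta-J_k^*\beta\|_{L^1}\leq2/\Lambda_k$, and
\[
\Bigl|\int\beta z_k\,ds\Bigr|\leq\|\beta\|_{L^2}\|J_kz_k\|_{L^2}+K|k|^{-1/2}\gamma_k\|z_k\|_{L^2}.
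\]
If $|k|\geq2$, let $r'\to\infty$ along a sequence with $p_+(r')\to0$. Then $\|\beta\|_{L^2}^2\leq1/|k|$, so
\[
\|p_\pm\|_{L^2L^\infty}\leq K|k|^{-1/2}\gamma_ka_k.
\]
If $|k|=1$, then $\|p_+\|_2\leq KA^{1/3}[u]_A$, because $\|\mu\phi\|_2\leq A^{1/3}\|\nabla\phi\|_2$. For each $t$ and $r$ we can therefore choose $r'\in[Ar,2Ar]$ with $|p_+(r')|\leq KA^{-2/3}\cN$. Now $\|\beta\|_{L^2}^2\leq\log(2A)$, and
\[
\|p_\pm\|_{L^2L^\infty}\leq KA^{-1/18}(\log2A)^{1/2}a_k+K\tau^{1/2}A^{-2/3}\cN\leq K\cN.
\]
Finally, $\sum_{0<k^2\leq A}|k|^{-1}\gamma_k^2\leq K$. The Cauchy--Schwarz inequality and \eqref{eq:ak} give $\|u_{\neq}-u'\|_{L^2L^\infty}\leq K\cN$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:fluid}}
Let $U=e^{-tS}(\uin)_0$. Axisymmetric fields parallel to $e_r$ are gradients, so
\[
(\partial_t+S)(u_0-U)=-\mathbb P(w_{\neq}u_{\neq}^\perp)_0.
\]
The energy identity, \eqref{eq:product} and \eqref{eq:divcurl} give, on $[0,t]$,
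\begin{equation}\label{eq:mean}
\|U\|_{\cX}\leq K(T)E,\qquad\|u_0-U\|_{\cX}\leq K(T)\cW([0,t])^2.
\end{equation}
Apply Proposition~\ref{prop:serrin} on $I'=[t',t'']\subset I$ with $F=-wu^\perp+ne_r$. The term $w_0u_0^\perp$ does not contribute to $\|F\|_*$. By \eqref{eq:product}, with an absolute constant $K_0\geq1$,
\begin{equation}\label{eq:W}
\cW(I')\leq K_0\bigl([u(t')]_A+\eta\bigr)+K_0\cW(I')\bigl(\cW(I')+\|u_0\|_{L^4(I';L^4)}+\|w_0\|_{L^2(I';L^2)}\bigr).
\end{equation}

The function $t\mapsto\cW([0,t])$ is continuous and starts from $[\uin]_A$. Indeed, the $\cS$ norm is subadditive in the interval. It tends to zero on intervals shrinking to a time $t$, as one sees by taking for $u''$ a smooth approximation of $u_{\neq}(t)$.

Suppose that $\cW([0,t])\leq1/(4K_0)$. By \eqref{eq:mean}, we can divide $[0,t]$ into at most $j=j(E,T)$ intervals, on each of which the last two norms in \eqref{eq:W} add up to at most $1/(4K_0)$. On each of them, $\cW(I')\leq2K_0([u(t')]_A+\eta)$. Iteration gives $\cW([0,t])\leq j(4K_0)^j\eta$. For small $\eta_0$ this is at most $1/(8K_0)$, so the bound holds on all of $I$ by continuity. The remaining estimates follow from \eqref{eq:mean}. \qed

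\section{A priori estimates for the cell density}\label{sec:density}
For a convex $\beta\in C^{1,1}_{\mathrm{loc}}$ with $\beta(0)=\beta'(0)=0$, testing with $\beta'(n)$ gives, for $t>0$,
\begin{equation}\label{eq:convex}
\frac d{dt}\int\beta(n)+\int\beta''(n)|\nabla n|^2=\int\bigl(n\beta'(n)-\beta(n)\bigr)(n-c)\leq\int\bigl(n\beta'(n)-\beta(n)\bigr)n.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:free}}
(i) We use the truncation of J\"ager and Luckhaus \cite{JL}. Let $z=(n-H)_+$ with $H>0$. Approximating $(\,\cdot-H)_+$ in \eqref{eq:convex} gives $\|z(t)\|_1\leq\|z(0)\|_1+HMt$. Choosing $H$ large and then $t_*$ small makes $\|z(t)\|_1$ as small as we wish for $t\leq t_*$. The choice $\beta(n)=z^2$ gives
\begin{equation}\label{eq:z}
\frac d{dt}\|z\|_2^2+2\|\nabla z\|_2^2\leq\int(z^3+3Hz^2+2H^2z)\leq3\|z\|_3^3+4H^2M.
\end{equation}
By \eqref{eq:GN}, the cubic term is absorbed, and $\frac d{dt}\|z\|_2^2\leq-\|z\|_2^4/(KM^2)+4H^2M$. Hence $t\|z(t)\|_2^2$ is bounded in terms of $H$ and $M$. Now use $\|n\|_2^2\leq2\|z\|_2^2+2HM$ and Proposition~\ref{prop:local}(iii).

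(ii) Let $y_p=t^{p-1}\|n\|_p^p$ and $D_p=\sup_{(0,\tau]}y_p$, so that $D_2\leq B$. For $p\geq4$, use \eqref{eq:convex}, the bound $\int n^{p+1}\leq\|n\|_2\|n^{p/2}\|_4^2$, and the first two inequalities of \eqref{eq:GN} for $n^{p/2}$. They give
\[
ty_p'\leq KBp^2y_p-\frac{y_p^2}{KD_{p/2}^2}.
\]
If $y_p$ exceeded $K^2Bp^2D_{p/2}^2$ at some time, this inequality would force it to be unbounded near an earlier positive time. Thus $D_p\leq K^2Bp^2D_{p/2}^2$. Iterating over $p=2^j$ gives $t\|n(t)\|_\infty\leq KB$.

If $0<\|\nin\|_\infty<\infty$, let $H(t)$ solve $H'=H^2$ with $H(0)=\|\nin\|_\infty$. The time derivative of $H$ cancels the term $2H^2z$ in \eqref{eq:z}. Therefore $\frac d{dt}\|z\|_2^2\leq K(\|z\|_2^2+H)\|z\|_2^2$, and $z=0$. Thus $n\leq2\|\nin\|_\infty$ for $t\leq(2\|\nin\|_\infty)^{-1}$. For later times we use the bound $KB/t$.

(iii) The main step is \cite[Lemma 5.2]{W}. The spectral theorem gives $\|n-c\|_2\leq\frac12\|\nabla n\|_2$. By \eqref{eq:convex} and \eqref{eq:GN},
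\[
\frac d{dt}\|n\|_2^2+2\|\nabla n\|_2^2\leq K\|n\|_2\|\nabla n\|_2^2.
\]
For small $\rho_*$, the bound $\|n\|_2\leq\rho_*$ therefore persists, and
\[
\frac d{dt}\|n\|_2^2\leq-\|\nabla n\|_2^2\leq-\frac{\|n\|_2^4}{KM^2}.
\]
Integration and Proposition~\ref{prop:local}(iii) give the claim. \qed

\subsection{Proof of Proposition~\ref{prop:density}}
Here $K=K(M,E,T)$. Write $\varepsilon=\|\ell\nin\|_2$, and note that $\nin\in L^2$. Take $\eta_0$ from Proposition~\ref{prop:fluid} and $\varepsilon_1\leq\eta_0/2$. Consider $\tau\leq T$ with $\tau<T_*$ such that
\begin{equation}\label{eq:bootstrap}
\|n_{\neq}\|_{L^1(0,\tau;L^2)}\leq\eta_0/2.
\end{equation}
Then $\|u\|_{\cS(0,\tau)}\leq K$.

\noindent\textbf{Step 1. The weighted norm stays small.}
Let $f=\ell n$ and $X(t)=\|f\|_{\cZ(0,t)}$. Since $|\nabla\ell|\leq\ell$, Lemma~\ref{lem:weighted} and \eqref{eq:flux} give
\[
X(t)^2\leq K\varepsilon^2+K\int_0^t\!\int\ell^2n^3\leq K\varepsilon^2+K\int_0^t\!\int\bigl(n_0f_0^2+\ell^{-1}|f_{\neq}|^3\bigr).
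\]
By \eqref{eq:trace}, $\int n_0f_0^2\leq M\|f\|_2\|\nabla f\|_2$. Young's inequality and \eqref{eq:cubic} yield
\[
X(t)^2\leq K\Bigl(\varepsilon^2+\int_0^tX(s)^2ds+X(t)^3\Bigr).
\]
The function $X$ is continuous and $X(0)=\varepsilon$. For small $\varepsilon_1$, Gronwall's inequality and continuity give $X(\tau)\leq K\varepsilon$.

\noindent\textbf{Step 2. Smoothing.}
Let $h=tn$ and $Y(t)=\|h\|_{\cX(0,t)}$. Then $h(0)=0$ and
\[
\cL h+u\cdot\nabla h=-\nabla\cdot(h\nabla c)+n.
\]
On $(0,t)$, \eqref{eq:flux} and \eqref{eq:GN} give
\[
\|h\nabla c\|_{L^2L^2}\leq KY,\qquad\|n\|_{L^1L^2}\leq K\int_0^ts^{-1/2}\|\nabla h\|_2^{1/2}ds\leq Kt^{1/4}Y^{1/2}.
\]
Thus $\|h\|_{\cZ(0,t)}\leq K(Y+t^{1/2})$ by Lemma~\ref{lem:weighted}. H\"older's inequality, \eqref{eq:cubic} and Step 1 imply
\begin{equation}\label{eq:smallcubic}
\int_0^t\!\int s^2|n_{\neq}|^3\leq\Bigl(\iint\ell^{-1}|f_{\neq}|^3\Bigr)^{1/3}\Bigl(\iint\ell^{-1}|h_{\neq}|^3\Bigr)^{2/3}\leq K\varepsilon\bigl(Y(t)^2+t\bigr).
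\end{equation}
On the other hand, \eqref{eq:convex} gives
\[
\frac12\frac d{dt}\|h\|_2^2+\|\nabla h\|_2^2\leq t\|n\|_2^2+2t^2\int n_0^3+2t^2\int|n_{\neq}|^3.
\]
By \eqref{eq:GN} and \eqref{eq:trace}, $t\|n\|_2^2\leq K_M\|\nabla h\|_2$ and $\int n_0^3\leq K_M\|\nabla n\|_2^{3/2}$. The first two terms on the right are thus at most $\frac12\|\nabla h\|_2^2+K_M(1+t^2)$. Consequently
\[
Y(t)^2\leq K_M(t+t^3)+K\varepsilon\bigl(Y(t)^2+t\bigr).
\]
If $K\varepsilon_1\leq\frac12$, this proves \eqref{eq:smoothing} on $(0,\tau]$, with a constant depending only on $M$.

\noindent\textbf{Step 3. Continuation.}
Since $\|n_{\neq}\|_2^4\leq2M\|n_{\neq}\|_3^3$, \eqref{eq:smallcubic} gives $\int_0^\tau t^2\|n_{\neq}\|_2^4\leq K\varepsilon$. By H\"older's inequality,
\[
\int_0^\tau\|n_{\neq}\|_2\,dt\leq(K\varepsilon)^{1/4}\Bigl(\int_0^Tt^{-2/3}dt\Bigr)^{3/4}.
\]
This proves \eqref{eq:nonzero} on $[0,\tau]$. For small $\varepsilon_1$ it also improves the bound in \eqref{eq:bootstrap} to $\eta_0/4$. By continuity, \eqref{eq:bootstrap} holds for all $\tau\leq T$ with $\tau<T_*$. Proposition~\ref{prop:local}(iii) and \eqref{eq:smoothing} give $T_*>T$. \qed

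\section{Comparison with the radial solution}
Fix the data and $0<\delta<T$, with $T\geq1$. In this section constants may depend on them, and we omit the superscript $A$. By Theorem~\ref{thm:main}(i), applied to both solutions, $N$ is global and $\|n\|_\infty+\|N\|_\infty\leq K/t$.

The difference $\Psi=n-N$ satisfies
\[
\cL\Psi+u\cdot\nabla\Psi=-\nabla\cdot\bigl(\Psi\nabla c+N\nabla(c-C)+Nu_{\neq}\bigr).
\]
For $t\geq\delta/2$, \eqref{eq:elliptic} gives $\frac d{dt}\|\Psi\|_2^2\leq K\|\Psi\|_2^2+K\|Nu_{\neq}\|_2^2$. Apply Gronwall's inequality and average over the starting time in $(\delta/2,\delta)$. We obtain
\begin{equation}\label{eq:stability}
\sup_{[\delta,T]}\|\Psi\|_2\leq K\bigl(\|\Psi\|_{L^1(\delta/2,\delta;L^2)}+\|u_{\neq}\|_{\cS(\delta/2,T)}\bigr).
\end{equation}
With $\cR$ as in \eqref{eq:radialweak}, the mean $\Psi_0=n_0-N$ satisfies
\begin{equation}\label{eq:duhamel}
\Psi_0(t)=-\int_0^te^{(t-s)\Delta}\nabla\cdot\Bigl[\bigl(\Psi_0\partial_rc_0+N\partial_r(c_0-C)+\cR\bigr)e_r\Bigr]ds.
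\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}(ii)}\leavevmode

\noindent\textbf{Step 1. The nonzero modes and the velocity.}
By \eqref{eq:restart}, Proposition~\ref{prop:density} applies from any sufficiently small time $t_0$, once $A$ is large. It gives $\|n_{\neq}\|_{L^1(t_0,T;L^2)}\to0$. The interval $(0,t_0)$ contributes at most $K\sqrt{t_0}$, so $\|n_{\neq}\|_{L^1(0,T;L^2)}\to0$.

Proposition~\ref{prop:fluid} now applies on $[0,T]$ with $\eta\to0$. It gives $\|u_{\neq}\|_{\cS}\to0$ and the convergence of the vorticity. It also gives $\|u\|_{\cS}\leq K$, so \eqref{eq:tail} holds on $[0,T]$.

\noindent\textbf{Step 2. Finite time intervals.}
By \eqref{eq:duhamel}, \eqref{eq:heat} and \eqref{eq:radialc},
\[
\|\Psi_0(t)\|_1\leq K\int_0^t(t-s)^{-1/2}\bigl(\|\Psi_0\|_1+\|\cR\|_1\bigr)ds.
\]
Multiply by $e^{-\gamma t}$ with $\gamma$ large, and integrate. Using $\|n_{\neq}\|_{4/3}\leq Kt^{-1/4}$ and $\|n_{\neq}\|_{4/3}^2\leq K\|n_{\neq}\|_2$, we find
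\[
\|\Psi_0\|_{L^1L^1}\leq K\|\cR\|_{L^1L^1}\leq K\bigl(\|u_{\neq}\|_{\cS}+\|n_{\neq}\|_{L^1L^2}\bigr)\to0.
\]
Since $\Psi_0$ is uniformly bounded for $t\geq\delta/2$, the right side of \eqref{eq:stability} tends to zero. The tail estimate \eqref{eq:tail}, for both $n$ and $N$, then gives $\sup_{[\delta,T]}\|\Psi\|_1\to0$.

\noindent\textbf{Step 3. Large times.}
Apply \eqref{eq:radialweak} to $N$ with $\phi=1-r^{-a}$, $0<a<1$. Since $\Delta\phi\leq0$ and $r^{-1}\in L^4$,
\[
\frac d{dt}\int N\phi\leq Ka\|\nabla C\|_\infty\|N\|_{4/3}\leq Kat^{-5/4}.
\]
Moreover $\int N(t)r^{-a}\to0$, because the mass is bounded and $\|N(t)\|_\infty\to0$. Thus
\[
\limsup_{t\to\infty}\|N(t)\|_1\leq\int N(1)(1-r^{-a})+Ka.
\]
Letting $a\to0$ shows that $\|N(t)\|_1\to0$. Both masses are nonincreasing, so
\[
\limsup_{A\to\infty}\ \sup_{t\geq\delta}\|\Psi(t)\|_1\leq2\|N(T)\|_1.
\]
Let $T\to\infty$. Interpolation with the $L^\infty$ bound gives every $p<\infty$. \qed

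\subsection{Proof of Theorem~\ref{thm:rate}}
For data as in \eqref{eq:Wdata}, the solution is strong by Remark~\ref{rem:strong}. By Theorem~\ref{thm:main}(i), $n$, $N$ and $\nabla c$ are bounded in $L^2\cap L^\infty$, uniformly in $A$ and $t\geq0$. For strong solutions with such data and a uniform $L^2$ bound on $n$, \cite[Lemma 6.1]{W} gives on $[0,T]$
\begin{equation}\label{eq:Wbounds}
\|r^2n\|_{L^\infty L^2}+\|u\|_{L^2L^\infty}\leq K.
\end{equation}
It suffices to consider large $A$.

\noindent\textbf{(i) The upper bound.}
Lemma~\ref{lem:weighted} with $\omega=r^2$ gives $\|r^2n\|_{\cZ}+\|r^2w\|_{\cZ}\leq K$. Since $\|\mu f\|_2\geq A^{1/3}\|f_{\neq}/r\|_2$, this bounds the first two terms in
\begin{equation}\label{eq:firstgain}
\|rn_{\neq}\|_{L^2L^2}+\|rw_{\neq}\|_{L^2L^2}+\|u_{\neq}\|_{\cS}\leq KA^{-1/3}.
\end{equation}
The third is then bounded by Proposition~\ref{prop:fluid} and \eqref{eq:seminorm}. Choose $t_1\in(0,\delta/2)$ with
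\[
\|rn_{\neq}(t_1)\|_2+\|rw_{\neq}(t_1)\|_2\leq KA^{-1/3}.
\]
We have $\cL n_{\neq}+u\cdot\nabla n_{\neq}=\nabla\cdot Q$, where
\[
Q=(n_{\neq}u_{\neq})_0-n_0u_{\neq}-(n_{\neq}\nabla c)_{\neq}-n_0\nabla c_{\neq}.
\]
Note that $\|rn\|_{\cX}\leq K$ and $\|rn\|_4^2\leq\|n\|_\infty\|r^2n\|_2\leq K$. Hence \eqref{eq:product}, \eqref{eq:elliptic} and \eqref{eq:firstgain} give $\|rQ\|_{L^2L^2}\leq KA^{-1/3}$. Lemma~\ref{lem:weighted} on $[t_1,T]$ with $\omega=r$ yields
\[
\|n_{\neq}\|_{L^2(t_1,T;L^2)}\leq KA^{-2/3}.
\]
By \eqref{eq:seminorm}, $[u(t_1)]_A\leq KA^{-2/3}$. Proposition~\ref{prop:fluid}, applied from $t_1$, gives $\|u_{\neq}\|_{\cS(t_1,T)}\leq KA^{-2/3}$.

For the mean we use that $\cR$ is quadratic. On $[0,T]$, since $r^{-1}\in L^4$,
\[
\|\cR\|_{L^1L^{4/3}}\leq K\|rn_{\neq}\|_{L^2L^2}\bigl(\|u_{\neq}\|_{\cS}+\|n_{\neq}\|_{L^2L^2}\bigr)\leq KA^{-2/3}.
\]
By \eqref{eq:duhamel} and \eqref{eq:heat},
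\[
\|\Psi_0(t)\|_2\leq K\int_0^t\Bigl((t-s)^{-1/2}\|\Psi_0\|_2+(t-s)^{-3/4}\|\cR\|_{4/3}\Bigr)ds.
\]
As above, this gives $\|\Psi_0\|_{L^1L^2}\leq KA^{-2/3}$. The three bounds of order $A^{-2/3}$ and \eqref{eq:stability} prove (i).

\noindent\textbf{(ii) The lower bound.}
Take $\uin=0$ and a smooth $\nin\geq0$ that vanishes near $r=1$ and equals $r^{-3-\sigma}(1+\cos\theta)$ for $r\geq2$. These data satisfy \eqref{eq:Wdata}. For $R\geq2$ put
\[
\chi=\frac{r^2}{R^2+r^2}-\frac1{R^2+1},\qquad\text{so that}\qquad|\nabla\chi|+|\Delta\chi|\leq K(\chi+R^{-2}).
\]
By \eqref{eq:weak}, \eqref{eq:Wbounds} and Gronwall's inequality,
\[
\sup_{t\leq T}\int_{r>R}n(t)\leq K\Bigl(\int\nin\chi+R^{-2}\Bigr)\leq KR^{-1-\sigma}.
\]
Let $R=LA^{1/3}$ with $L\geq2$. Fix a nonzero $0\leq\zeta\in C_c^\infty(1,2)$, and set
\[
\phi=\zeta(r/R)\cos(\theta-Atr^{-2}).
\]
Then $(\partial_t+b\cdot\nabla)\phi=0$, and $|\nabla\phi|+|\Delta\phi|\leq K/L$ for $t\leq T$. Also $\int\nin\phi(0)=\alpha R^{-1-\sigma}$, with $\alpha>0$ independent of $R$. Since $\int N\phi=0$, \eqref{eq:weak} gives
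\[
\int\bigl(n(t)-N(t)\bigr)\phi(t)\geq(\alpha-K/L)R^{-1-\sigma},\qquad0\leq t\leq T.
\]
Fix $L\geq2K/\alpha$. As $\|\phi\|_2\leq KR$, we obtain $\|n(t)-N(t)\|_2\geq K^{-1}A^{-(2+\sigma)/3}$. \qed

\section{Growth below the threshold}
We prove Theorem~\ref{thm:threshold}(ii) with a localized second moment, as in \cite{BCKZ}, centered on a trajectory of $b$. Proposition~\ref{prop:fluid} controls the flow generated by the cells.

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(ii)]
Suppose that $n\leq e^{1/\lambda}$ for $0<t<\min\{T_*,\lambda^2\}$. Then $T_*>\lambda^2$. Let $\rho=\sigma\lambda$, where $\sigma=\sigma(M)\leq\frac14$ is chosen below. Let $x(t)$ solve $\dot x=b(x)$ with $x(0)=x_0$, so that $|x(t)|=|x_0|$.

Fix a smooth, radially nonincreasing function $\zeta$ with $\zeta(y)=1-|y|^2$ for $|y|\leq\frac12$ and $\zeta(y)=0$ for $|y|\geq1$. Put
\[
\phi(t,x)=\zeta\Bigl(\frac{x-x(t)}\rho\Bigr),\qquad D(t)=M-\int n\phi\geq0.
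\]
If $m(t)$ is the mass in $B(x(t),\rho/2)$, then $\int n\phi\leq m+\frac34(M-m)$. Hence $M-m\leq4D$.

\noindent\textbf{Step 1. The moment inequality.}
For $|x|\geq\frac32$ and $y\in\Omega$ we have
\[
\Bigl|\nabla_xG(x,y)+\frac{x-y}{2\pi|x-y|^2}\Bigr|\leq K.
\]
For $|x-y|\geq\frac14$ this follows from \eqref{eq:green}. Otherwise $|y|\geq\frac54$, and $G(\cdot,y)$ differs from the free Bessel kernel by a uniformly bounded solution of $-\Delta h+h=0$. The bound then follows from interior gradient estimates.

By symmetrization,
\begin{align*}
\int n\nabla c\cdot\nabla\phi
&\geq-\frac1{4\pi}\iint\frac{(\nabla\phi(x)-\nabla\phi(y))\cdot(x-y)}{|x-y|^2}\,n(x)n(y)\,dx\,dy-\frac{K_M}\rho\\
&\geq\frac1{\rho^2}\Bigl(\frac{M^2}{2\pi}-K_MD-K_M\rho\Bigr).
\end{align*}
Here the quotient equals $-2/\rho^2$ when both points lie in $B(x(t),\rho/2)$, and it is bounded by $K/\rho^2$ everywhere. Similarly, $\int n\Delta\phi\geq-\rho^{-2}(4M+KD)$. Since $\lambda\leq\ell_A(x_0)$,
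\[
|\partial_t\phi+b\cdot\nabla\phi|\leq KA|x_0|^{-2}\leq K\sigma^2\rho^{-2}.
\]
Put $\gamma=M(M-8\pi)/(2\pi)>0$. Then \eqref{eq:weak} gives, with a fixed $K_1=K_1(M)$,
\begin{equation}\label{eq:virial}
D'\leq\rho^{-2}\bigl(-\gamma+K_1(D+\sigma)\bigr)+K\rho^{-1}\int n|u|.
\end{equation}
Set $d=\gamma/(8K_1)$ and $t_1=4d\rho^2/\gamma$. For small $\sigma$ we have $t_1\leq\lambda^2\leq1$.

\noindent\textbf{Step 2. The induced flow.}
Let $p=2/\lambda$. The assumed bound gives $\|n\|_{p/(p-1)}\leq2M$. We use the two-dimensional Sobolev inequality $\|v\|_p\leq K\sqrt p\,\|v\|_{H^1}$, valid for $p\geq2$. On $[0,t_1]$ it yields, for every field $v$,
\[
\iint n|v|\leq K_M\sqrt{pt_1}\,\|v\|_{\cS}\leq K_M\sigma\sqrt\lambda\,\|v\|_{\cS}.
\]
In particular $\|ne_r\|_*\leq K_M\sigma\sqrt\lambda$. For small $\sigma$, Proposition~\ref{prop:fluid} applies with $E=T=1$. As $\uin=0$, it gives $\|u\|_{\cS}\leq K_M\sigma\sqrt\lambda$. Therefore $\iint n|u|\leq K_M\sigma\rho$.

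\noindent\textbf{Step 3. Contradiction.}
Fix $\sigma\leq2d$ so small that the last term in \eqref{eq:virial} has integral less than $d$ over $[0,t_1]$. Then fix $\kappa\leq\sigma/2$ so that $D(0)\leq M\kappa^2/\sigma^2\leq d$. As long as $D\leq2d$, \eqref{eq:virial} gives
\[
D(t)<2d-\frac{\gamma t}{2\rho^2}.
\]
By continuity this holds on all of $[0,t_1]$. Hence $D(t_1)<0$, which is impossible.
\end{proof}

\appendix
\section{Local existence and continuation}\label{app:local}
We prove Proposition~\ref{prop:local} by Kato's method \cite{Kato}.

\noindent\textbf{Step 1. Existence and uniqueness.}
By \eqref{eq:divcurl}, the form defining $S$ is closed on $\cV$. The spectral theorem gives $\|e^{-tS}v\|_{H^1}\leq Kt^{-1/2}\|v\|_2$ for $t\leq1$. By \eqref{eq:GN}, $\|e^{-tS}v\|_4\leq Kt^{-1/4}\|v\|_2$. Duality then gives, for $q=2,4$,
\[
\|e^{-tS}\mathbb P\nabla\cdot F\|_q\leq Kt^{-1+\frac1q}\|F\|_2,\qquad\|e^{-tS}\mathbb Pf\|_q\leq Kt^{-\frac34+\frac1q}\|f\|_{4/3}.
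\]
Here $\mathbb P\nabla\cdot F$ is the functional $v\mapsto-\int F:\nabla v$ on $\cV$.

For $\tau\leq1$ let $R=\sup_{t\leq\tau}t^{1/4}(\|n\|_{4/3}+\|u\|_4)$, and put $V=b+u+\nabla c$. Since $\|b\|_4\leq KA$, \eqref{eq:elliptic} gives $\|V\|_4\leq Kt^{-1/4}(R+A\tau^{1/4})$, and
\[
\|nV\|_1+\|u\otimes u+u\otimes b+b\otimes u\|_2\leq Kt^{-1/2}R(R+A\tau^{1/4}).
\]
Together with \eqref{eq:heat}, these estimates bound the Duhamel terms by $KR(R+A\tau^{1/4})$. The bound holds both in the norm defining $R$ and in $C([0,\tau];L^1\times\cH)$. Differences are estimated in the same way.

For the free evolution, $R\to0$ as $\tau\to0$, by density. This convergence is uniform for $\nin$ bounded in $L^1\cap L^2$ and $\uin$ in a compact subset of $\cH$. The contraction principle gives existence and uniqueness, with a uniform existence time on such sets.

\noindent\textbf{Step 2. Regularity and positivity.}
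Suppose that $t^{1-1/q}\|n\|_q$ is bounded for some $q\geq\frac43$. Duhamel's formula from $t/2$ and \eqref{eq:heat} give the same property for every $\widetilde q\geq q$ with $1/q-1/\widetilde q<\frac14$. After finitely many steps, $t\|n\|_\infty$ is bounded.

For $t\geq\delta>0$ the fluxes in both equations thus belong to $L^2L^2$, so $n$ and $u$ are energy solutions there. Test the density equation with $\pm\min\{n_\pm/\epsilon,1\}$. After Young's inequality, the error is at most $\iint_{\{|n|<\epsilon\}}|n||V|^2$, which tends to zero with $\epsilon$. Hence $\|n_\pm(t)\|_1$ is nonincreasing. Continuity in $L^1$ at $t=0$ proves (i).

The velocity satisfies
\begin{equation}\label{eq:energy}
\frac12\frac d{dt}\|u\|_2^2+\|w\|_2^2\leq\bigl(A\|w\|_2+\|n\|_2\bigr)\|u\|_2,
\end{equation}
and $\|n\|_2$ is integrable at $t=0$. By \eqref{eq:divcurl}, $\|u\|_{\cX(0,\tau)}<\infty$. Thus $u\in L^4L^4$, and \eqref{eq:velocity} gives $\partial_tu\in L^2\cV^*$.

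If $\nin\in L^2$, use $\|nV\|_{4/3}\leq\|n\|_2\|V\|_4$ in \eqref{eq:heat}. With $V$ fixed and $\tau$ small, the Duhamel map for $n$ remains a contraction after the norm of $C([0,\tau];L^2)$ is added. So $n\in C([0,\tau];L^2)$. Then \eqref{eq:convex} and $\int n^3\leq K\|n\|_2^2\|\nabla n\|_2$ give $n\in L^2(0,\tau;H_0^1)$. This proves (ii).

\noindent\textbf{Step 3. Continuation.}
Suppose that $T_*<\infty$ and that $\|n\|_2$ is bounded near $T_*$. By \eqref{eq:energy}, $u\in L^2\cV\cap H^1\cV^*$ up to $T_*$, so $u(t)$ converges in $\cH$ as $t\to T_*$. Step 1 gives a uniform existence time from all starting times near $T_*$. This contradicts maximality and proves (iii). \qed

\end{document}
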